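\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bb}{\mathbf{b}}

\title{Derandomizing the Isolation Lemma is Equivalent to\\
Lower Bounds for Nondeterministic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A black-box derandomization of the isolation lemma is an explicit list
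of small weight functions such that, for every nonempty set system of a
given class, some function in the list has a unique minimum. Arvind and
Mukhopadhyay showed that such lists for circuit-defined set systems
imply lower bounds for noncommutative arithmetic circuits. We determine
exactly which lower bounds they correspond to.
\begin{enumerate}
\item Isolating lists with polynomially bounded weights can be computed
in polynomial time if and only if $\E$ requires \emph{nondeterministic}
Boolean circuits of exponential size. The equivalence already holds for
the satisfying assignments of CNF formulas, and for the minimum
dominating sets of graphs. Hence derandomizing isolation for either
class derandomizes it for all circuits, and gives $\Ptime=\BPP$ and
$\AM=\NP$.
\item For Boolean formulas the equivalence extends to larger running
times. In particular, subexponential-time isolation at infinitely many
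input lengths is equivalent to $\EXP\not\subseteq\NP/\poly$.
\end{enumerate}
The main step is a way of storing a nondeterministic witness inside a
satisfying assignment so that the weight of the witness cannot break a
tie.
\end{abstract}

\section{Introduction}

We identify subsets of $[n]=\{1,\ldots,n\}$ with vectors in $\{0,1\}^n$.
A weight function is a vector $w\in\Z^n$. It \emph{isolates} a nonempty
set system $\cF\subseteq\{0,1\}^n$ if exactly one $x\in\cF$ minimizes
$w\cdot x$. Mulmuley, Vazirani and Vazirani proved the following.

\begin{lemma}[Isolation Lemma \cite{MVV87}]\label{iso}
Every nonempty $\cF\subseteq\{0,1\}^n$ is isolated by at least half of
the vectors $w\in[2n]^n$.
\end{lemma}

A list $w_1,\ldots,w_t$ \emph{isolates a class} of set systems if each
nonempty member of the class is isolated by some $w_i$. No short list of
small weights isolates all set systems \cite{CRS95,Agr07}. For
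particular classes there are good explicit lists. Examples are perfect
matchings \cite{FGT16,ST17}, polytopes with totally unimodular faces
\cite{GTV17}, and several NP-complete problems on decomposable graphs
\cite{NPSW21}.

Arvind and Mukhopadhyay \cite{AM08} asked how hard it is to handle all
efficiently recognizable set systems at once. For a Boolean circuit $C$,
let $\cF_C$ be the set of inputs that it accepts. Their black-box
hypothesis, whose number we keep, is the following.

\medskip
\noindent\textbf{Hypothesis 2.}~~Given $m\geq n$, one can compute in
deterministic time $\poly(m)$ a list of vectors in $[2n]^n$ that
isolates the class of all $\cF_C$, where $C$ has $n$ inputs and size at
most $m$.
\medskip

They deduced from it an explicit noncommutative polynomial that needs
very large arithmetic circuits. From a weaker, white-box Hypothesis~1,
in which the algorithm sees $C$, they deduced that
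$\mathrm{NEXP}\not\subseteq\Ptime/\poly$ or the noncommutative permanent
is hard. Exponential lower bounds for noncommutative circuits, including
one for the permanent, are now known unconditionally; see \cite{Raz26}
and the references there. So these implications leave open how strong
Hypothesis~2 is.

We show that it is equivalent to the standard assumption used to
derandomize Arthur--Merlin games. Let
$\E=\mathrm{DTIME}(2^{O(\nu)})$, where $\nu$ is the input length.
Theorem~\ref{main} states that the following are equivalent.
\begin{enumerate}
\item Hypothesis 2.
\item A list of polynomially bounded weights that isolates the minimum
dominating sets of all graphs on $[n]$ can be computed in time
$\poly(n)$.
\item A list of polynomially bounded weights that isolates the
satisfying assignments of all CNF formulas with $n$ variables and at
most $n$ clauses can be computed in time $\poly(n)$.
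\item Some language in $\E$ requires nondeterministic circuits of size
$2^{\Omega(\nu)}$ for all large $\nu$.
\end{enumerate}
Thus an isolating list for one graph problem yields pseudorandom
generators against all nondeterministic circuits. It gives
$\Ptime=\BPP$ and $\AM=\NP$, and it derandomizes the Valiant--Vazirani
lemma. Theorem~\ref{scales} gives corresponding equivalences for
quasipolynomial and subexponential time.

\begin{remark}
It is remarked in {\rm\cite{AM08}} that suitable hardness assumptions of
the kind used for $\BPP$ imply Hypothesis~2. Our theorem identifies the
assumption that is needed. To derive Hypothesis~2 from the assumption of
Impagliazzo and Wigderson {\rm\cite{IW97}} is the same as to prove that
exponential hardness of $\E$ for deterministic circuits implies
exponential hardness for nondeterministic circuits. The latter is open.
\end{remark}

The direction from hardness to isolation is known in substance. Klivans
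and van Melkebeek \cite{KvM02} derandomized the Valiant--Vazirani lemma
from hardness against circuits with SAT gates. Allender, Reinhardt and
Zhou \cite{ARZ99} treated matchings and paths under a hardness
assumption for linear space. The generators that work from
nondeterministic hardness are due to Miltersen and Vinodchandran
\cite{MV05} and to Shaltiel and Umans \cite{SU05}. Our contribution is
the converse. A different line of work \cite{DKMW13,BD26} shows that
isolation with a \emph{single} output and high success probability would
give $\NP\subseteq\Ptime/\poly$. Those results do not apply to lists of
arbitrary polynomial length.

\subsection*{Outline of the proof}

A lower bound against \emph{deterministic} circuits is easy to get from
Hypothesis~2, by making the counting argument of \cite{CRS95,Agr07}
algorithmic. Start from a cube on $O(\log(tn))$ coordinates. While some
$w_i$ has a unique minimum, delete that point. Each deletion raises one
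of $t$ bounded integer minima, so some points survive. No $w_i$ isolates
the surviving set, and therefore this explicit set has no small circuit.

This argument says nothing if the set has a small nondeterministic
circuit. To obtain a set system that a deterministic circuit recognizes,
we must append a witness to each point. The witness coordinates have
weights, we have no control over the witnesses, and the ties disappear.
The same happens to the auxiliary variables that turn a circuit into a
CNF formula.

We store the witness in coordinates that are almost free to change. A
\emph{gadget} offers, for each index $a\in[t]$, two points that are
optimal for $w_a$, and the choice between them stores a bit. The true
weight function may be some other $w_b$. In that case both points may be
suboptimal, by an amount that we call their slack. We arrange that
switching between the two points costs only a $1/\Lambda$ fraction of
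the slack, where $\Lambda=n^{\Omega(1)}$. We then form a chain of
constantly many layers of gadgets, in which each layer stores the
witnesses that certify the next. At a minimum-weight assignment the
slack drops by a factor $\Lambda$ from each layer to the next. In the
last layer a switch costs less than one, and this is an exact tie.

\section{Background on generators and anticoncentration}

Logarithms are to base two. Circuits have fan-in two, and formulas are
over $\wedge,\vee,\neg$. A nondeterministic circuit $\Gamma(z,y)$
computes $f$ if $f(z)=1$ exactly when $\Gamma(z,y)=1$ for some $y$. A
multiset of strings is \emph{$m$-pseudorandom} if, for every
nondeterministic circuit of size at most $m$, the fraction of the
multiset that it accepts is within $1/m$ of the fraction of all strings
that it accepts.

\begin{theorem}[\cite{SU05}]\label{su}
There are a constant $c_*$ and a deterministic algorithm with the
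following property. Given the truth table of $f:\{0,1\}^\nu\to\{0,1\}$
and an integer $s$ with $\nu^{c_*}\leq s\leq2^\nu$, the algorithm runs in
time $2^{O(\nu^2/\log s)}$ and prints a multiset of strings of length
$m=\lfloor s^{1/c_*}\rfloor$. If $f$ has no nondeterministic circuit of
size $s$, this multiset is $m$-pseudorandom.
\end{theorem}

The next lemma is the standard application of such a generator.

\begin{lemma}\label{easy}
For $m\geq n$ there is $m'=\poly(m)$ such that an $m'$-pseudorandom
multiset of $m'$-bit strings can be converted, in polynomial time, into
a list in $[2n]^n$ that isolates all $\cF_C$ with $C$ of size at most
$m$.
\end{lemma}

\begin{proof}
Obtain each weight by reducing a $\lceil\log(8n^2)\rceil$-bit number
modulo $2n$ and adding one. For uniform bits, the resulting $w$ is
within statistical distance $1/4$ of uniform on $[2n]^n$. By
Lemma~\ref{iso}, it isolates a nonempty $\cF_C$ with probability at
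least $1/4$.

Let $E_j$ be the event that some member of $\cF_C$ has weight at most
$j$. Let $E'_j\subseteq E_j$ be the event that some member has weight
less than $j$, or two members have weight at most $j$. Under any
distribution on $[2n]^n$, the probability of isolation is
$\sum_{j=0}^{2n^2}(\Pr[E_j]-\Pr[E'_j])$. All these events have
nondeterministic circuits of size $\poly(m)$. For a large enough
polynomial $m'$, the sum therefore stays positive on the multiset.
\end{proof}

We also need a Littlewood--Offord estimate. Its proof uses the Fourier
method of Esseen and Hal\'asz \cite{Hal77}.

\begin{lemma}\label{smallball}
Let $(z_i)$ be a finite family of vectors in $\R^k$, and let
$0<\eta_1\leq1$ and $0<q\leq1$. Suppose that there are $M'\geq1$
disjoint sequences of $d$ indices such that, within each sequence, every
$z_i$ is at distance at least $\eta_1$ from the span of its
predecessors. Let the $\xi_i$ be independent, equal to $1$ and to $-1$
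with probability $q/2$ each, and equal to $0$ otherwise. Then for every
$z\in\R^k$,
\[
\Pr\Big[\,\big\|z+\textstyle\sum_i\xi_iz_i\big\|_\infty<1\Big]
\leq e^{k/2}\left(\frac{18}{q\,\eta_1^2M'}\right)^{d/2}.
\]
\end{lemma}

\begin{proof}
Put $S=z+\sum_i\xi_iz_i$, and let $\gamma$ be a standard Gaussian vector
in $\R^k$. We have $e^{-\|S\|_2^2/2}=\Ex_\gamma
e^{\mathrm{i}\langle\gamma,S\rangle}$ and
$|1-q+q\cos\phi|\leq\exp(-\frac q2\sin^2\phi)$. So the probability is at
most
\[
e^{k/2}\,\Ex e^{-\|S\|_2^2/2}
\leq e^{k/2}\,\Ex_\gamma\prod_i
\exp\big(-\tfrac q2\sin^2\langle\gamma,z_i\rangle\big).
\]
Drop the indices outside the sequences, and apply H\"older's inequality
with exponent $M'$ to the $M'$ sequences. With $B=qM'/2$, it remains to
show for a single sequence that
\[
\Ex_\gamma\prod_i\exp(-B\sin^2\langle\gamma,z_i\rangle)
\leq\big(3/(\eta_1\sqrt B)\big)^d.
\]
Conditioned on its predecessors, $\langle\gamma,z_i\rangle$ is Gaussian
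with standard deviation at least $\eta_1$. By unimodality, its density
modulo $\pi$ is at most $1/(\eta_1\sqrt{2\pi})+1/\pi\leq1/\eta_1$. Also
\[
\int_{-\pi/2}^{\pi/2}e^{-B\sin^2\phi}\,d\phi
\leq\int_{\R}e^{-4B\phi^2/\pi^2}\,d\phi<3/\sqrt B.
\]
Integrating out the $d$ factors, from last to first, gives the bound.
\end{proof}

\section{Gadgets based on pruning}\label{sec:gadget}

Let $I$ be a set of coordinates, and let $w_1,\ldots,w_t\in\Z^I$ have
entries of absolute value at most an integer $R\geq1$. A \emph{gadget}
on $I$ consists of the following data:
\begin{itemize}
\item a subset of $I$, whose elements are the \emph{ports}, and one port
$o$, called the \emph{output};
\item for each other coordinate, a \emph{copy equation} that sets it
equal to a port or to the negation of a port;
\item integers $\theta_1,\ldots,\theta_t$, which define the \emph{slacks}
$s_b(x)=w_b\cdot x-\theta_b$;
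\item for each $a\in[t]$, points $x_a^0,x_a^1\in\{0,1\}^I$ that satisfy
the copy equations.
\end{itemize}
We require two conditions.
\begin{itemize}
\item[(G1)] $s_b(x_a^e)\geq0$ and $s_a(x_a^e)=0$ for all $a,b\in[t]$ and
$e\in\{0,1\}$.
\item[(G2)] For each $a$, either $x_a^0=x_a^1$, or $x_a^0(o)=0$ and
$x_a^1(o)=1$.
\end{itemize}
Given a parameter $\Lambda$, the gadget \emph{serves} the pair $(a,b)$ if
$x_a^0\neq x_a^1$ and
\begin{equation}\label{serve}
|s_b(x_a^0)-s_b(x_a^1)|\leq
\frac{\min\{s_b(x_a^0),\,s_b(x_a^1)\}}{\Lambda}.
\end{equation}
In the following lemma, the number of ports can be much smaller than
$\Lambda$. This is essential, because the ports are what we shall later
have to certify.

\begin{lemma}\label{gadget}
For every $\zeta\in(0,1)$ there is an integer $c$ such that the following
holds whenever $\Lambda$ is a sufficiently large power of two and
$h:=\lceil\log(2tR\Lambda)\rceil\leq\Lambda$. There is an integer
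$N\leq\Lambda^c$, determined by $\zeta,t,R,\Lambda$, such that if $|I|=N$
and $\emptyset\neq Q\subseteq[t]^2$, then some gadget on $I$ with
$O(h^2)$ ports serves at least $(1-\zeta)|Q|$ pairs of $Q$. Such a gadget
can be found deterministically in time $2^{O(h^2/\log\Lambda)}$. The
implied constants depend only on $\zeta$.
\end{lemma}

\begin{proof}
Put $\alpha=1/\lceil6/\zeta\rceil$, $c_0=14/\alpha^2$ and $c=20+2c_0$.
Define
\[
k=\Big\lceil\frac h{\log\Lambda}\Big\rceil+c+1,\qquad
D=\frac{5kh}\alpha,\qquad \ell=6k\log\Lambda,\qquad
M=\Lambda^{16+2c_0},
\]
\[
N=(M+1)D,\qquad \eta=\frac1{4\Lambda D},\qquad
\delta=\frac1{2NRt+1}.
\]
Since $\log\Lambda\leq h\leq\Lambda$, we have $k=O(h/\log\Lambda)$,
$\ell=O(h)$ and $D=O(h^2)$. For large $\Lambda$ it follows that
\begin{equation}\label{params}
k,\ell\leq\Lambda^2,\qquad D\leq\Lambda^3,\qquad N\leq\Lambda^c,\qquad
1/\delta\leq2^hN\leq\Lambda^{k-1}.
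\end{equation}
Partition $I$ into $M+1$ blocks of size $D$.

We use the following experiment throughout. Choose $(a,b_1)$ uniformly
from $Q$. Then choose $b_2,\ldots,b_k$ independently and uniformly from
$\{b:(a,b)\in Q\}$. Given $a$, the entries of $\bb=(b_1,\ldots,b_k)$ are
independent and identically distributed. We call $w_{b_r}$ \emph{row}
$r$. The plan is to pick a pair of points on which rows $2,\ldots,k$ do
not change, and to show by symmetry that row $1$ changes little. This
leave-one-out reasoning is familiar from randomized linear programming
\cite{Cla95}.

\medskip\noindent\emph{Step 1: choosing a block.}
For a block $H$, restrict all rows to $H$, and let $\rho_r(H)$ be the
Euclidean distance of row $r$ from the span of the other rows. Call $H$
\emph{exceptional} for $\bb$ if fewer than $\alpha M$ other blocks $H'$
satisfy $\rho_1(H')\geq\rho_1(H)$. Considering an exceptional block with
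the least value of $\rho_1$ shows that there are fewer than
$\alpha M+1\leq2\alpha(M+1)$ of them. We can therefore fix a block $J$
with
\begin{equation}\label{exceptional}
\Pr[J\text{ is exceptional for }\bb]\leq2\alpha.
\end{equation}

For an integer $0\leq s\leq2NR$, let the \emph{scale} of $s$ be the least
member of $\{1,2,4,\ldots\}$ that exceeds $s$. There are at most
$\Lambda^2$ possible scales. Let $\tau=(\tau_1,\ldots,\tau_k)$ be a vector
of scales. Row $r$ is \emph{far} on $H$ if $\rho_r(H)>\eta\tau_r$. It is
\emph{large} if it is far on at least $\alpha M$ blocks other than $J$.
The pair $(\bb,\tau)$ is \emph{wide} if at least $\alpha k$ rows are
large.

\medskip\noindent\emph{Step 2: choosing the copy equations.}
Give each $i\in I\setminus J$ a label $p_i\in[\ell]$ and a bit $\beta_i$.
Let $X=\{0,1\}^\ell\times\{0,1\}^J$, with the uniform probability measure
$\mu$. An element $(u,v)\in X$ stands for the point $x\in\{0,1\}^I$ with
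$x|_J=v$ and $x_i=u_{p_i}\oplus\beta_i$ outside $J$. We regard $X$ as a
multiset of points. The ports are the coordinates of $J$, together with
one coordinate for each label that occurs. There are at most
$D+\ell=O(h^2)$ ports, and on $X$ every other coordinate satisfies a copy
equation.

For independent $x,x'\sim\mu$, let $\mathrm{Col}(\bb,\tau)$ be the
probability that $|w_{b_r}\cdot(x-x')|<\tau_r$ for all $r$. We claim that
the labels and bits can be chosen so that
\begin{equation}\label{psi}
\Psi:=\Ex_{\bb}\sum_{\tau:\,(\bb,\tau)\text{ wide}}
\mathrm{Col}(\bb,\tau)\leq2\Lambda^{-4k}.
\end{equation}

Choose them independently and uniformly, and fix a wide pair
$(\bb,\tau)$. Put $z_i=(w_{b_r}(i)/\tau_r)_{r\in[k]}$ and
$d=\lceil\alpha^2k/2\rceil$. There are at least $\alpha^2kM$ pairs of a
row and a block other than $J$ on which that row is far. Hence
$M'\geq\alpha^2M/2$ of these blocks have at least $d$ far rows.

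Take such a block and $d$ of its far rows. Let $Z$ be the $d\times D$
matrix formed by the corresponding entries of the vectors $z_i$. Each row
of $Z$ is at distance more than $\eta$ from the span of the others.
Therefore every unit vector $y\in\R^d$ satisfies
$\|y^{\mathsf T}Z\|_2\geq\eta\|y\|_\infty\geq\eta/\sqrt d$. So some column
of $Z$ has inner product at least $\eta_1:=\eta/\sqrt{dD}$ with $y$, in
absolute value. Taking $y$ orthogonal to the columns already chosen, we
find $d$ columns, each at distance at least $\eta_1$ from the span of its
predecessors. Restoring the omitted rows cannot decrease these distances.

Now fix $(u,v),(u',v')\in X$ with $u\neq u'$. Over the choice of labels
and bits, the differences $\xi_i=x_i-x'_i$, $i\notin J$, are as in
Lemma~\ref{smallball} with $q\geq1/\ell$. By (\ref{params}),
\[
\frac{18}{q\,\eta_1^2M'}\leq\frac{288\,\ell\,d\,D^3\Lambda^2}{M'}
\leq\frac{576\,\Lambda^{15}}{\alpha^2M}\leq\Lambda^{-2c_0}.
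\]
The event defining $\mathrm{Col}(\bb,\tau)$ thus has probability at most
$e^{k/2}\Lambda^{-c_0d}\leq\Lambda^{-6k}$. The remaining case $u=u'$ has
probability $2^{-\ell}=\Lambda^{-6k}$. There are at most $\Lambda^{2k}$
vectors $\tau$, so (\ref{psi}) holds in expectation. Fix labels and bits
for which it holds.

\medskip\noindent\emph{Step 3: pruning.}
Given the thresholds $\theta_b$, let
\[
Y=\{x\in X:s_b(x)\geq0\text{ for all }b\},\qquad
A_a=\{x\in Y:s_a(x)=0\}.
\]
Start with all thresholds equal to $-NR$, so that $Y=X$. While some $A_a$
has $\mu(A_a)<\delta$, increase that $\theta_a$ by one. This removes
exactly $A_a$ from $Y$. If $2NRt+1$ steps were made, they would remove
total measure less than one, and $Y$ would still be nonempty. But then
every threshold would be at most $NR$, which allows only $2NRt$ steps.
So the process stops, and at that time
\[
\mu(A_a)\geq\delta\qquad\text{for all }a\in[t].
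\]
All slacks on $Y$ are integers in $[0,2NR]$. Any choice of points
$x_a^0,x_a^1\in A_a$ satisfies (G1).

\medskip\noindent\emph{Step 4: row $1$ is rarely far on $J$.}
Extend the experiment by choosing $x$ uniformly from $A_a$, independently
of $\bb$ given $a$. Let $\tau_r$ be the scale of $s_{b_r}(x)$. For fixed
$\bb$, any two points of $Y$ with the same scale vector $\tau$ satisfy
the event defining $\mathrm{Col}(\bb,\tau)$. So the points with that
scale vector have measure at most $\sqrt{\mathrm{Col}(\bb,\tau)}$. By
Cauchy--Schwarz, (\ref{params}) and (\ref{psi}),
\[
\Pr[(\bb,\tau)\text{ is wide}]
\leq\frac1\delta\,\Ex_\bb\sum_{\tau:\,(\bb,\tau)\text{ wide}}
\sqrt{\mathrm{Col}(\bb,\tau)}
\leq\frac{\sqrt{\Lambda^{2k}\Psi}}\delta
\leq\frac{\sqrt2}\Lambda\leq\alpha.
\]
The expected number of large rows is therefore at most $2\alpha k$. The
experiment is invariant under permuting the rows, so row $1$ is large
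with probability at most $2\alpha$. If row $1$ is far on $J$ and $J$ is
not exceptional, then row $1$ is large. With (\ref{exceptional}) we get
\begin{equation}\label{near}
\Pr[\rho_1(J)>\eta\tau_1]\leq4\alpha.
\end{equation}

\medskip\noindent\emph{Step 5: choosing the pairs.}
Partition $A_a$ into classes according to $u$ and the values of rows
$2,\ldots,k$. There are at most $2^\ell(2DR+1)^{k-1}$ classes, and
$|A_a|\geq\delta2^{\ell+D}$. Except with probability $\alpha$, the class
of $x$ therefore has size at least
\[
\alpha\delta\,2^D(2DR+1)^{-(k-1)}\geq2^{D-5kh}=2^{(1-\alpha)D}.
\]
Here we used $1/\alpha\leq2^h$, $1/\delta\leq2^{kh}$ and
$2DR+1\leq2^{3h}$. At most $\alpha D$ coordinates of $J$ are constant on
a class of this size. Choose $o\in J$ uniformly and independently. Except
with total probability $2\alpha$, the class of $x$ contains a point that
differs from $x$ at $o$. Let $x'$ be the first such point. It is chosen
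without reference to $b_1$.

The vector $x-x'$ is supported on $J$ and orthogonal to rows
$2,\ldots,k$. By (\ref{near}), with probability at least $1-6\alpha$ the
point $x'$ exists and
\[
|s_{b_1}(x)-s_{b_1}(x')|\leq\rho_1(J)\sqrt D\leq\frac{\tau_1}{4\Lambda}.
\]
If $s_{b_1}(x)=0$, then $\tau_1=1$ and the integer on the left is zero.
Otherwise $\tau_1\leq2s_{b_1}(x)$. In both cases the left side is at most
$s_{b_1}(x)/(2\Lambda)$. In particular $s_{b_1}(x')\geq s_{b_1}(x)/2$, and
(\ref{serve}) holds for the points $x,x'$ and the index $b_1$.

Fix $o$ so that this success probability remains at least
$1-6\alpha\geq1-\zeta$. Given $a$, the index $b_1$ is independent of
$(x,x')$. For each $a$, choose among the pairs in $A_a$ that differ at
$o$ one that satisfies (\ref{serve}) for the most indices $b$ with
$(a,b)\in Q$, and order it as in (G2). If there is no such pair, let
$x_a^0=x_a^1$ be any point of $A_a$. The resulting gadget serves at least
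$(1-\zeta)|Q|$ pairs of $Q$.

\medskip\noindent\emph{Running time.}
The size of $X$ and the number of triples $(a,\bb,\tau)$ are
$2^{O(kh)}$. The numbers $\rho_r(H)^2$ are rational and are computed by
linear algebra. Thus the block $J$, the thresholds, the output and the
pairs can all be found by enumeration in time $2^{O(kh)}$.

For Step~2 we use conditional expectations. The quantity $\Psi$ is a
nonnegative rational combination of $2^{O(kh)}$ indicators, one for each
wide $(\bb,\tau)$ and each pair of elements of $X$. Wideness does not
depend on the labels and bits. Each indicator depends only on the integer
vector $(w_{b_r}\cdot(x-x'))_r$, which is a sum of independent
contributions from the coordinates. Its partial sums take at most
$(2NR+1)^k=2^{O(kh)}$ values. Dynamic programming therefore computes the
exact expectation of $\Psi$ given any of the pairs $(p_i,\beta_i)$, and
we fix these pairs one at a time. Finally, $kh=O(h^2/\log\Lambda)$.
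\end{proof}

A \emph{group} is a collection of gadgets on disjoint coordinate sets
such that every $(a,b)\in[t]^2$ is served by at least one of them. Each
gadget uses the restrictions of $w_1,\ldots,w_t$ to its own coordinates.
We obtain a group of
\begin{equation}\label{groupsize}
g=\left\lfloor\frac{2\log t}{\log(1/\zeta)}\right\rfloor+1
\end{equation}
gadgets by applying Lemma~\ref{gadget} $g$ times, each time on fresh
coordinates and with $Q$ the set of pairs not yet served. (If no pair
remains, take $Q=[t]^2$.) This works because $t^2\zeta^g<1$.

The \emph{bit stored} by a group is the parity of its $g$ outputs. As in
codes for memories with defective cells \cite{KT74}, one usable output is
enough to change it.

\section{Isolating lists and nondeterministic circuit lower bounds}

We now chain groups together. The next theorem converts any list of
weights into a truth table that is hard whenever the list is isolating.

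\begin{theorem}\label{chain}
For every integer $K\geq1$ there is $\varepsilon>0$ such that the
following holds for all large $n$. Let $W$ be a list of
$t\leq2^{n^\varepsilon}$ vectors in $\Z^n$, with entries of absolute value
at most $n^K$. From $W$ one can compute, in deterministic time
$2^{O(\log^2(tn)/\log n)}$, the truth table of a Boolean function $T_W$ on
$O(\log(tn))$ bits with the following property.

If $T_W$ has a nondeterministic circuit of size at most $n^\varepsilon$,
then there is a satisfiable formula $\Phi$ on $n$ variables, with at most
$n$ leaves, whose satisfying assignments are not isolated by any vector
of $W$. If $t\leq n^K$, then $\Phi$ is also equivalent to a CNF formula on
the same variables with at most $n$ clauses, each of width at most
$\frac12\log n$.
\end{theorem}

\begin{proof}
Let $R=n^K$ and $\zeta=2^{-13K}$, and take $c$ from Lemma~\ref{gadget}.
Let $\Lambda$ be the largest power of two not exceeding $n^{1/(8c)}$, and
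put
\[
L=8c(K+1)+1,\qquad\varepsilon=\frac1{50L}.
\]
For large $n$ we have $\Lambda^L>n^{K+1}$. Also $h=O(\log(tn))$ is
$O(n^\varepsilon)$, so $h\leq\Lambda$. The group size (\ref{groupsize})
satisfies $g\leq n^\varepsilon$.

\medskip\noindent\emph{The function.}
Build $\lfloor n^{1/8}\rfloor$ groups on disjoint subsets of $[n]$. Each
gadget has at most $n^{1/8}$ coordinates, so the groups use at most
$n^{3/8}$ coordinates in total. The function $T_W$ takes the name of a
gadget, the name of a port $i$, an index $a$, and bits $e,y$. Its value
is $1$ exactly when the names and the index are valid and $x_a^e(i)=y$ in
that gadget. Lemma~\ref{gadget} gives the stated running time. From now
on, assume that $T_W$ has a nondeterministic circuit $\Gamma$ of size at
most $n^\varepsilon$.

\medskip\noindent\emph{Certificates.}
A \emph{certificate} for a set of $r$ groups is a string that contains
\begin{itemize}
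\item one index $a$;
\item a \emph{claim} $y_{i,e}\in\{0,1\}$ for every port $i$ of every
gadget in these groups and every $e\in\{0,1\}$;
\item for each claim, the witness bits and gate values of a computation
of $\Gamma$ on the corresponding input.
\end{itemize}
It is \emph{valid} if all these computations are correct and accepting.
Validity is a conjunction of linearly many conditions, each on at most
three bits of the certificate. In a valid certificate, $a\in[t]$ and
$y_{i,e}=x_a^e(i)$ for every claim. Conversely, every $a\in[t]$ is the
index of some valid certificate. The length of a certificate is
$O(rgh^2n^\varepsilon)=O(rn^{4\varepsilon})$. We pad it with unconstrained
bits to length $r\Delta$, where $\Delta=\lfloor n^{5\varepsilon}\rfloor$.

\medskip\noindent\emph{The formula.}
Let $r_j=\Delta^{L-j}$ for $0\leq j\leq L$. Then
$r_1+\cdots+r_L\leq r_0\leq n^{1/10}$. For $1\leq j\leq L$, let
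\emph{layer} $j$ consist of $r_j$ of our groups, with no group used
twice. Its \emph{message} is the string of $r_j$ bits stored by those
groups. Layer $0$ consists of $r_0$ coordinates outside all groups, and
its message is their values. The message of layer $j-1$ has exactly the
length of a certificate for layer $j$.

The formula $\Phi$ imposes the following conditions for every
$1\leq j\leq L$.
\begin{itemize}
\item[(F1)] The message of layer $j-1$ is a valid certificate for layer
$j$.
\item[(F2)] The copy equations of every gadget in layer $j$ hold.
\item[(F3)] In every gadget of layer $j$, each port $i$ satisfies
$x(i)=y_{i,x(o)}$. Here $o$ is the output of that gadget, and the claims
are read from the message of layer $j-1$.
\end{itemize}
Coordinates outside the layers are unconstrained. Suppose that (F1) holds
with index $a$. Then, by (G2), conditions (F2) and (F3) say precisely that
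each gadget of layer $j$ is assigned one of its points $x_a^0,x_a^1$. To
\emph{switch} a gadget is to replace that point by the other one.

There are $O(n^{3/8})$ individual conditions. Each depends on at most
four quantities, each of which is a variable or a parity of $g$
variables. So each has a formula with $O(g^2)$ leaves, and $\Phi$ has at
most $n$ leaves. Each condition also involves at most $3g+2$ variables.
If $t\leq n^K$, then (\ref{groupsize}) gives
$3g+2\leq\frac6{13}\log n+5\leq\frac12\log n$. Writing out each condition
as a CNF then gives $O(n^{3/8}\cdot n^{1/2})\leq n$ clauses, with no new
variables.

\medskip\noindent\emph{Assignments with zero slack.}
Fix $b\in[t]$. Every group contains a gadget that serves $(b,b)$, and
switching that gadget changes the stored bit. Hence a layer $j\geq1$ can
store any message using only the points $x_b^0,x_b^1$. By (G1), all of
these points have slack $s_b=0$. Call layer $j\geq1$ \emph{honest} if it
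uses only these points and, when $j<L$, stores a valid certificate with
index $b$ for layer $j+1$. Making all these layers honest, and writing a
valid certificate with index $b$ in layer $0$, satisfies $\Phi$.

\medskip\noindent\emph{The minimum is not unique.}
Let $x$ be a satisfying assignment of minimum $w_b$-weight. For
$j\geq1$, let $a_j$ be the index in the certificate for layer $j$, and let
$S_j$ be the sum of the slacks $s_b$ over the gadgets of layer $j$. By
(G1), every term of this sum is nonnegative. The weight of layer $j$ is
$S_j$ plus a constant that does not depend on $x$.

First compare $x$ with the assignment just described, keeping the
coordinates outside the layers unchanged. Rewriting layer $0$ costs at
most $r_0R$, and all slacks become zero. By minimality,
\[
S_1\leq r_0R.
\]

Next let $1\leq j<L$. Leave layers $0,\ldots,j-1$ unchanged, and make
layers $j+1,\ldots,L$ honest. In each group of layer $j$, choose a gadget
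that serves $(a_j,b)$. Switch a subset of the chosen gadgets so that the
message of layer $j$ becomes a valid certificate with index $b$. Layer $j$
still uses points with index $a_j$, so the new assignment satisfies
$\Phi$. By (\ref{serve}), each switch costs at most a $1/\Lambda$ fraction
of the current slack of its gadget. The switches thus cost at most
$S_j/\Lambda$ in total, while the later layers save
$S_{j+1}+\cdots+S_L$. By minimality,
\[
S_{j+1}\leq S_j/\Lambda.
\]

It follows that $S_L/\Lambda\leq r_0R/\Lambda^L<1$. Finally, switch a
gadget of layer $L$ that serves $(a_L,b)$. The message of layer $L$ is
unconstrained, so this gives a different satisfying assignment. By
(\ref{serve}), its weight differs from that of $x$ by at most
$S_L/\Lambda<1$. Weights are integers, so the two are equal. Since $b$ was
arbitrary, no vector of $W$ isolates the satisfying assignments of $\Phi$.
\end{proof}

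\section{The Results}

A sequence of lists has \emph{polynomially bounded weights} if all
entries of the $n$th list are integers of absolute value $n^{O(1)}$.
Negative weights are allowed. We identify a formula with its set of
satisfying assignments.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(1)] Hypothesis 2 holds.
\item[(2)] A list with polynomially bounded weights that isolates the
minimum-cardinality dominating sets of every graph on $[n]$ can be
computed in deterministic time $\poly(n)$.
\item[(3)] A list with polynomially bounded weights that isolates all
CNF formulas with $n$ variables and at most $n$ clauses can be computed
in deterministic time $\poly(n)$.
\item[(4)] There are $\gamma>0$ and a language in $\E$ that, for all large
$\nu$, has no nondeterministic circuit of size $2^{\gamma\nu}$ on inputs
of length $\nu$.
\end{enumerate}
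\end{theorem}

\begin{proof}
$(4)\Rightarrow(1)$. Given $m$, apply Theorem~\ref{su} to the hard
language with $s=\poly(m)$ and $\nu=O(\log m)$, both large enough that the
multiset can be used in Lemma~\ref{easy}. The running time is $\poly(m)$.

$(1)\Rightarrow(2)$. The minimum dominating sets of a graph are recognized
by a circuit of size $\poly(n)$, in which the graph and its domination
number are hardwired.

$(2)\Rightarrow(3)$. Given a satisfiable CNF formula as in (3), form a
graph on $9n^2$ vertices as follows. The first $2n$ vertices are the
literals, and each is adjacent to its negation. Consider the clauses and
the $n$ pairs $\{x_i,\neg x_i\}$, as sets of literals. For each of these
sets, add at least $n+1$ vertices whose neighborhood is that set, using
up all remaining vertices.

A dominating set of size at most $n$ must meet each of these sets of
literals. It therefore consists of exactly one literal of each variable,
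and it satisfies every clause. Conversely, every satisfying assignment
gives a dominating set of size $n$. Up to an additive constant, the
$w$-weight of this set is the weight of the assignment under
$w'(i)=w(x_i)-w(\neg x_i)$. The map $w\mapsto w'$ does not depend on the
formula, so it turns the list in (2) into a list as in (3).

$(3)\Rightarrow(4)$. Let $W_n$ be the $n$th list, and choose $K$ so that
$n^K$ bounds its length and its entries for large $n$. By
Theorem~\ref{chain}, for all large $n$ the function $T_{W_n}$ has no
nondeterministic circuit of size $n^\varepsilon$. For some integer $A$, it
has at most $A\log n$ input bits and is computable in time $n^A$. Define a
language as follows. On an input of length $\nu$, put
$n=2^{\lfloor\nu/A\rfloor}$ and evaluate $T_{W_n}$ on the prefix of the
appropriate length. This language is in $\E$. A nondeterministic circuit
for it restricts to one for $T_{W_n}$, and so has size greater than
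$n^\varepsilon=2^{\Omega(\nu)}$.
\end{proof}

\begin{corollary}\label{consequences}
Each statement in Theorem~\ref{main} implies $\Ptime=\BPP$ and $\AM=\NP$.
It also derandomizes the Valiant--Vazirani lemma: given $m\geq n$, one can
compute in time $\poly(m)$ a list of affine subspaces of $\mathbb F_2^n$
such that every nonempty $\cF_C$, with $C$ of size at most $m$, meets one
of them in exactly one point.
\end{corollary}

\begin{proof}
The two equalities follow from (4) by \cite{IW97} and \cite{MV05}. By
\cite{VV86}, a random system of affine equations, with a random number
$O(n)$ of rows, has exactly one solution in $\cF_C$ with probability
$\Omega(1/n)$. This is the probability of at least one solution minus the
probability of at least two. Both events have nondeterministic circuits
of size $\poly(m)$, so Theorem~\ref{su} applies as in Lemma~\ref{easy}.
\end{proof}

\subsection*{Larger running times}

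Theorem~\ref{chain} also covers lists of superpolynomial length. Let
$\mathcal B_n$ be the class of formulas with $n$ variables and at most $n$
leaves.

\begin{theorem}\label{scales}
\begin{enumerate}
\item[(1)] A list with polynomially bounded weights that isolates
$\mathcal B_n$ can be computed in time $2^{(\log n)^{O(1)}}$ if and only
if, for some $\gamma>0$, a language in $\E$ requires nondeterministic
circuits of size $2^{\nu^\gamma}$ for all large $\nu$.
\item[(2)] $\EXP\not\subseteq\NP/\poly$ if and only if, for every
$\gamma>0$, some algorithm running in time $2^{O(n^\gamma)}$ prints a list
in $[2n]^n$ that isolates $\mathcal B_n$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given a hard language, use Theorem~\ref{su} and Lemma~\ref{easy} with
$s=\poly(n)$ and $\nu=(\log n)^{O(1)}$. Conversely, let $W_n$ be an
isolating list computed in time $2^{O((\log n)^A)}$, where $A\geq1$. Then
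$T_{W_n}$ has $O((\log n)^A)$ input bits and is computable in time
$2^{O((\log n)^{2A})}$. Define a language as in the proof of
Theorem~\ref{main}, now with $\log n=\lfloor\nu^{1/(3A)}\rfloor$. It lies
in $\E$, and by Theorem~\ref{chain} it requires nondeterministic circuits
of size $n^\varepsilon=2^{\Omega(\nu^{1/(3A)})}$.

(2) Suppose that $\EXP\not\subseteq\NP/\poly$. By padding, some language
in $\E$ lies outside $\NP/\poly$. We may assume $\gamma<1$. Take $s=n^A$,
with $A$ a constant large enough for Theorem~\ref{su} and
Lemma~\ref{easy}. On input $n$, apply these two results to the language at
every length $\nu$ with $\log s\leq\nu\leq n^{\gamma/3}$, and print the
union of the lists. This takes time $2^{O(n^\gamma)}$. For infinitely many
$\nu$, the nondeterministic circuit size of the language exceeds
$\lceil\nu^{3/\gamma}\rceil^A$. For each large such $\nu$, the list for
$n=\lceil\nu^{3/\gamma}\rceil$ isolates $\mathcal B_n$.

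Now suppose that $\EXP\subseteq\NP/\poly$. Since $\E$ has a complete
language under linear-time reductions, there is one constant $A\geq1$ such
that every language in $\E$ has nondeterministic circuits of size
$O(\nu^A)$. Take $\varepsilon$ from Theorem~\ref{chain} with $K=2$, and
put $\gamma=\varepsilon/(4A)$. Let $W_n$ be any lists in $[2n]^n$ computed
in time $2^{O(n^\gamma)}$. Then $T_{W_n}$ is computable in time
$2^{O(n^{2\gamma})}$. The pairs $(n,z)$ with $T_{W_n}(z)=1$, padded to
length $\lceil n^{3\gamma}\rceil$, thus form a language in $\E$. So for all
large $n$, the function $T_{W_n}$ has a nondeterministic circuit of size
$O(n^{3\gamma A})\leq n^\varepsilon$. By Theorem~\ref{chain}, $W_n$ fails
to isolate $\mathcal B_n$ for all large $n$.
\end{proof}

\section{Discussion}

Our equivalences concern black-box isolation. The formula in
Theorem~\ref{chain} is built after the list is fixed, so the argument does
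not characterize Hypothesis~1 of \cite{AM08}, in which the list may depend
on the circuit.

The polynomial bound on the weights is also used. It keeps the number of
layers constant, which matters because the layer sizes grow geometrically
along the chain. We do not know whether lists with weights as large as
$n^{\log n}$, like those used for bipartite matchings \cite{FGT16}, would
imply nondeterministic lower bounds if they worked for all circuits.

Our clauses have logarithmic width. The usual reductions to 3-CNF
formulas, cliques or Hamiltonian cycles add weighted variables, so they
need not preserve ties. It would be interesting to prove
Theorem~\ref{main} for these problems. Finally, we leave open whether the
derandomized Valiant--Vazirani lemma of Corollary~\ref{consequences} in
turn implies the statements of Theorem~\ref{main}.

\end{document}
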